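\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\RHom}{{\rm RHom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Perf}{{\rm Perf}}
\newcommand{\Hilb}{{\rm Hilb}}
\newcommand{\Def}{{\rm Def}}
\newcommand{\Res}{{\rm Res}}
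\newcommand{\Barr}{{\rm Bar}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\bas}{{\rm bas}}
\newcommand{\ra}{\rightarrow}

\title{The necklace Lie algebra and deformations of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We relate the necklace Lie algebra on the higher Hochschild cochains of a dg algebra $A$ to the deformation theory of its symmetric powers $A^{\otimes p}\rtimes S_p$. For $A$ smooth, proper and connective, we construct an $L_\infty$-morphism from the symmetric algebra on the necklace Lie algebra to the Hochschild complex of each symmetric power, and we show that it accounts for all of the Hochschild cohomology. It follows that a pre-Calabi-Yau structure of even dimension deforms every symmetric power. As an application, we identify the formal moduli of noncommutative deformations of the Hilbert scheme of $p\geq 3$ points on any rational surface.
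\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a dg algebra over $\bC$, and let $\sigma\in S_q$ be a $q$-cycle. The higher Hochschild complex
\begin{equation} \label{higher_HH}
C^{(q)}(A) \,=\, \RHom_{(A^{\otimes q})^e}\bigl(A^{\otimes q},\, A^{\otimes q}\sigma\bigr)
\end{equation}
is acted on by the cyclic group generated by $\sigma$. Write $\frg_q$ for the invariants, and $\frg=\bigoplus_{q\geq1}\frg_q$. Then $\frg[1]$ is a dg Lie algebra, called the \emph{necklace Lie algebra} \cite{KTV, Yeu18, Yeu22}. Up to a shift, its Maurer-Cartan elements $\pi=\pi_2+\pi_3+\ldots$ are the pre-Calabi-Yau structures on $A$. The part $\frg_1[1]$ is Gerstenhaber's Lie algebra, which controls the deformations of $A$. In this paper we ask what is deformed by the rest of $\frg$.

There is a natural candidate, namely the symmetric powers
\begin{equation*}
\Sym^p A \,:=\, A^{\otimes p}\rtimes S_p .
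\end{equation*}
Put $\frh=\bigoplus_{k\geq1}\Sym^k(\frg)$, graded by giving $\frg_q$ weight $q$. Decomposing permutations into cycles shows that the weight $p$ part $\frh_p$ computes $HH^*(\Sym^pA)$ (see \cite{BFK} for the case of varieties). In particular, a class $f\in H^*(\frg_2)$ can be applied to every pair of tensor factors, which gives a class
\begin{equation} \label{tau_intro}
\tau_p(f) \,=\, \sum_{i<j} f^{(ij)} \,\in\, HH^*(\Sym^pA)
\end{equation}
supported on the transpositions. For the Calabi-Yau structure on $\bC[x,y]$, the class $\tau_p(\pi_2)$ is tangent to the family of rational Cherednik algebras \cite{EG02}. For a Poisson surface, it is the categorical counterpart of Hitchin's deformation of the Hilbert scheme of points \cite{Hit12}.

The two Lie brackets do not match, however. The necklace bracket joins two cycles along one point, whereas two cycles in $S_p$ can meet in several points. The pre-Calabi-Yau equation says nothing about these multiple overlaps, so it gives no evident reason for $\tau_p(\pi_2)$ to be unobstructed. Our main result says that, for a large class of $A$, all of them can be absorbed into an $L_\infty$-morphism.

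To state it, extend the necklace bracket to $\frh$ by the Leibniz rule. The unit of $A$ is a cocycle $z\in\frg_1$. We choose a complementary subcomplex $\frg'\subset\frg$, and we let $\frh'\subset\frh$ be the part generated by $\frg'$ (see Section \ref{necklace_sec}).

\begin{thm} \label{main_thm}
Let $A$ be smooth, proper and connective, presented as in Definition \ref{basic_def}. For every $p\geq1$, there is an $L_\infty$-morphism
\begin{equation*}
\Psi \,:\, \frh[1] \,\ra\, C^*(\Sym^pA)[1]
\end{equation*}
to the Hochschild dg Lie algebra, whose linear term $\Psi_1$ has the following properties.
\begin{enumerate}
\item Together with the unit, it induces an isomorphism
\begin{equation*}
\bC\,\oplus\,\bigoplus_{q=1}^p H^*(\frh'_q) \,\xrightarrow{\ \cong\ }\, HH^*(\Sym^pA).
\end{equation*}
\item If $p\geq2$, it sends $f\in H^*(\frg_2)$ to $\pm\tau_p(f)$.
\end{enumerate}
\end{thm}

The hypothesis covers all finite dimensional algebras of finite global dimension, all smooth projective varieties with a tilting object, and all proper categories with a full exceptional collection. Pushing Maurer-Cartan elements forward along $\Psi$, we obtain

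\begin{thm} \label{deform_thm}
Let $A$ be as above, let $n$ be even, and let $\pi$ be an $n$-pre-Calabi-Yau structure on $A$. For every $p\geq2$, the class $\tau_p(\pi_2)$ extends to a curved $A_\infty$-deformation of $\Sym^pA$ over $\bC[[\hbar]]$, where $\hbar$ has degree $n-2$. This induces a deformation of $\Sym^pA'$ for every localization $A'$ of $A$.

In the other direction, let $p\geq3$ and let $f\in H^n(\frg_2)$. If $\tau_p(f)$ extends to second order, then $\{f,f\}=0$ in $H^*(\frg_3)$.
\end{thm}

For $n=2$, one may regard this deformation as the Hilbert scheme of $p$ points on the noncommutative Poisson surface $(A,\pi)$. For an actual surface, Theorem \ref{main_thm} describes all deformations. We write $\Def$ for the deformation functor of a dg Lie algebra, and $\Def(\Perf\, Y)$ for that of the Hochschild complex of a variety $Y$.

\begin{thm} \label{hilb_thm}
Let $S$ be a smooth projective surface with a full exceptional collection, for example a rational surface, and let $A$ be the corresponding directed category.
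\begin{enumerate}
\item For $p\geq3$, we have $\Def(\Perf\,\Hilb^pS)\cong\Def(\frh'[1])$. In particular, this functor does not depend on $p$.
\item If $H^0(S,T_S)=0$, then for $p\geq2$ we have $\Def(\Perf\,\Hilb^pS)\cong\Def(\frg[1])$. Thus, a deformation of $\Perf\,\Hilb^pS$ is the same as a deformation of $\Perf\, S$ together with a $2$-pre-Calabi-Yau structure on it that vanishes at the closed point.
\end{enumerate}
\end{thm}

Deformations of symmetric powers have so far been constructed for particular families of algebras. See \cite{EG02, GG05, EO06} for symplectic reflection algebras and their relatives, and \cite{Hit12, NS07, Li18, Rai19} for commutative deformations of Hilbert schemes. The tangent and obstruction spaces in Theorem \ref{hilb_thm} were computed in \cite{BFK}, following \cite{BFR}. To our knowledge, neither the deformation functor itself nor its relation to pre-Calabi-Yau structures was known.

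The proof passes through the moduli stack of representations of the Koszul dual of $A$. The trace map of \cite{Kon93, Yeu18} sends $\frh$ to polyvector fields on this stack, and Kontsevich's formality morphism \cite{Kon03, CF07} turns these into Hochschild cochains. We restrict the cochains to the endomorphisms of the $p$-th tensor power of the tautological bundle. For generic rank, these endomorphisms form the tensor product of a symmetric power with an algebra of traces. The key observation is that, under our hypothesis, the traces are acyclic.

Several of these steps have precedents. Quantizations of derived stacks are constructed in general in \cite{Pri}, although we will use a direct formula. Interpolation in the rank goes back to \cite{Del07}, and was applied to Kontsevich's formula in \cite{Saf25}. The appearance of Cherednik algebras on tensor powers of a tautological bundle is familiar from \cite{CEE09}. The acyclicity of traces rests on an argument of Keller \cite{Kel98}.

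We do not prove these theorems for arbitrary smooth and proper $A$ (see Remark \ref{scope_rem}).

\vspace{0.2cm}

\textbf{Conventions and notations.}
The ground field is $\bC$. Differentials have degree $-1$, and we write $H^j=H_{-j}$. Connective means that the homology lies in degrees $\geq0$. Signs follow the Koszul rule, and are abbreviated to $\pm$ where their value plays no role. A deformation of a dg algebra $E$ always means a Maurer-Cartan element of its Hochschild dg Lie algebra $C^*(E)[1]$. Symmetric powers of an $A_\infty$-category are formed using any dg model.

\section{The necklace Lie algebra} \label{necklace_sec}

\begin{defn} \label{basic_def}
A \emph{basic $A_\infty$-category} is a minimal and strictly unital $A_\infty$-category $A$ with a finite object set $I$, such that
\begin{enumerate}
\item the total space $A=\bigoplus_{i,j}A(i,j)$ is finite dimensional and lies in degrees $\geq0$;
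\item the quotient of the algebra $A_0$ by its radical is $R:=\bigoplus_{i\in I}\bC e_i$.
\end{enumerate}
It is \emph{directed} if $A(i,i)=\bC e_i$, and $A(i,j)=0$ for $i>j$, for some total order on $I$.
\end{defn}

Every proper connective dg algebra is Morita equivalent to a basic $A_\infty$-category: take one indecomposable summand of the free module from each isomorphism class, and pass to a minimal model. A full exceptional collection $E_1,\ldots,E_r$ in a proper category gives a directed one, after replacing $E_i$ by $E_i[a_i]$ with $a_1\ll\ldots\ll a_r$. Directed categories are smooth.

From now on $A$ is basic. Put $\Abar={\rm rad}(A_0)\oplus A_{>0}$. The operation $m_k$ has degree $k-2$. Hence $\Abar$ is an $A_\infty$-ideal with $A=R\oplus\Abar$, and only finitely many $m_k$ are nonzero.

We compute \eqref{higher_HH} with the normalized bar resolution over $R$. A cochain is then a collection of operations with $q$ outputs in $A$ and any number of inputs in $\Abar[1]$, arranged around a disk. The bracket feeds one output of one cochain into one input of the other \cite[Sections 4 and 7]{Yeu22}. The normalized cochains form a dg Lie subalgebra of the cochains used there. The inclusion is a quasi-isomorphism in each weight, because both sides compute \eqref{higher_HH}.

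It will be convenient to write cochains as cyclic words. Choose a homogeneous basis of each $\Abar(i,j)$, compatible with the filtration by powers of the nilpotent ideal $\Abar$ of $(A,m_2)$. For each basis element $a$, introduce a dual letter $x$ of degree $-|a|-1$. For each $e_i$, introduce a dual letter $c_i$ of degree $-1$, and put $c=\sum_i c_i$. We use $y$ to denote a letter of either kind. Letters are arrows of a quiver with vertex set $I$, and words are paths in it. Dual to the $A_\infty$-structure, there is a differential $D$ on the path algebra. By strict unitality, it has the form
\begin{equation} \label{D_formula}
Dx \,=\, dx-[c,x], \qquad Dc \,=\, -c^2,
\end{equation}
where $dx$ is a combination of words of length $\geq2$ in the letters $x$.

For each letter $y$, introduce a \emph{conjugate letter} $y^\vee$ of degree $-|y|-1$, running in the opposite direction. Record each input of a cochain by a letter and each output by a conjugate letter. Since cyclic invariants and coinvariants agree over $\bC$, we obtain
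\begin{equation} \label{g_as_words}
\frg_q \,=\, {\rm span}\,\{\text{cyclic words with $q$ conjugate letters and no letter $c_i$}\}.
\end{equation}
No completion is needed, because all letters have negative degree.

The bracket $\{u,u'\}$ of two cyclic words is a signed sum over all pairs consisting of a letter in one word and its conjugate in the other. For each pair, one deletes the two and joins the words at the resulting gaps. The differential of $\frg$ is $\{\mu,-\}$, where $\mu=\sum_y\pm(y^\vee Dy)$ is the $A_\infty$-structure. The terms of $\{\mu,u\}$ that contain $c$ add up to a commutator of $c$ with the whole word, and so they vanish.

When $n$ is even, the shift in the definition of an $n$-pre-Calabi-Yau structure introduces no signs. Such a structure is therefore a sequence of elements $\pi_q\in\frg_q$, for $q\geq2$, of degree $-2-(n-2)(q-1)$, such that
\begin{equation} \label{pi_hbar}
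\pi_\hbar \,:=\, \sum_{q\geq2}\hbar^{q-1}\pi_q, \qquad |\hbar|=n-2,
\end{equation}
is a Maurer-Cartan element of $\frg[1][[\hbar]]$.

\begin{defn}
Let $\frh=\bigoplus_{k\geq1}\Sym^k(\frg)$, with the differential extended as a derivation and the bracket extended as a biderivation. Denote by $\frh_q$ the part with $q$ conjugate letters, and put $\frh_0=\bC$.

Let $z=\sum_i(c_i^\vee)\in\frg_1$. Fix $i_0\in I$, and let $\frg'\subset\frg$ be the span of all the cyclic words in \eqref{g_as_words} except $(c^\vee_{i_0})$. Define $\frh'$ and $\frh'_q$ from $\frg'$ in the same way.
\end{defn}

\begin{lem} \label{split_lem}
We have $\frg=\frg'\oplus\bC z$ as complexes. If $A$ is directed, then $\frg'[1]$ and $\frh'[1]$ are dg Lie subalgebras of $\frh[1]$.
\end{lem}

\begin{proof}
The element $z$ is the unit Hochschild cocycle. Every term of $\mu$ has at least two non-conjugate letters, so every term of $\{\mu,u\}$ has at least one. Hence the differential takes values in $\frg'$. A word $(c_i^\vee)$ can occur in a bracket only as $\{(x^\vee),(c_i^\vee x)\}$, where $x$ is a loop at $i$. There are no such loops when $A$ is directed.
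\end{proof}

In particular, there is a decomposition
\begin{equation} \label{hp_decomp}
\frh_p \,=\, \bigoplus_{q=0}^p z^{p-q}\,\frh'_q .
\end{equation}

\section{The Koszul dual} \label{koszul_sec}

Let $W$ be the $R$-bimodule spanned by the letters $x$, and let $F=(T_R(W),d)$, with $d$ as in \eqref{D_formula}. This is the graded dual of the bar construction of $\Abar$, so that $F$ is a model for the derived endomorphism algebra of the $A$-module $R$. We write $F_p:=F^{\otimes p}\rtimes S_p$.

\begin{lem} \label{koszul_lem}
\begin{enumerate}
\item The letters $x$ can be ordered so that each $dx$ involves only earlier letters.
\item If $A$ is smooth, then $F$ is Morita equivalent to $A$. Hence $F_p$ is Morita equivalent to $\Sym^pA$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), order the basis of $\Abar$ first by degree, and then by depth in the filtration by powers of $\Abar$. For $k\geq3$, the output of $m_k$ has larger degree than each of its inputs. The output of $m_2$ has at least the degree of each input, and has larger depth. Dualizing gives the claim.

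For (2), recall that a module with finite dimensional homology over a smooth algebra is perfect. Thus the simple summands $L_i$ of $R$ are perfect. By Postnikov truncation and the radical filtration, $A$ is a finite iterated extension of shifts of the $L_i$. Hence $R$ generates $\Perf\,A$.
\end{proof}

We will use the following result of Keller.

\begin{thm}[\cite{Kel03}] \label{keller_thm}
Let $E$ and $E'$ be dg algebras. A bimodule that induces a fully faithful functor $\Perf\,E'\ra D(E)$ determines a morphism $C^*(E)[1]\ra C^*(E')[1]$ in the homotopy category of dg Lie algebras. It is an isomorphism if the bimodule is a Morita equivalence.
\end{thm}

In the proof of Theorem \ref{main_thm}, we may therefore replace $\Sym^pA$ by $F_p$, or by any dg algebra quasi-isomorphic to it. Passing to the opposite algebra does not change the Hochschild dg Lie algebra either, so the convention for composing letters does not matter.

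Let $Z$ be the complex spanned by the cyclic words of positive length in the letters $x$, with the differential $d$.

\begin{prop} \label{acyclic_prop}
If $A$ is smooth, then $Z$ is acyclic.
\end{prop}

\begin{proof}
Up to a shift, the graded dual of $Z$ is the Connes complex of $\Abar$ over $R$. It computes the kernel of the split surjection $HC_*(A)\ra HC_*(R)$ (see \cite[Chapter 2]{Lod}). By the Connes exact sequence and induction on the degree, it suffices to show that the split surjection $HH_*(A)\ra HH_*(R)=R$ is injective.

We follow \cite{Kel98} (see also \cite{RS22}). Let $L'_j$ be the simple left modules. The algebra $A^e$ is connective, so the diagonal bimodule is a finite iterated extension of shifts of the simple bimodules $L'_j\otimes L_i$. Each of these defines an endofunctor
\begin{equation*}
M\,\mapsto\,(M\otimes^{L}_AL'_j)\otimes L_i
\end{equation*}
of $\Perf\,A$, since $L_i$ is perfect. This functor factors through $\Perf\,\bC$, so the map that it induces on $HH_*(A)$ has image in the span of the class of $L_i$. Hochschild homology is additive in exact triangles of such bimodules. Hence the identity of $HH_*(A)$ is a signed sum of these maps, and $\dim HH_*(A)\leq|I|=\dim R$.
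\end{proof}

Next we describe a small model for the Hochschild complex of $F_p$. Let $C=R\oplus W[1]$. It has one basis element $v_y$ for each letter $y$, where $v_{c_i}=e_i$. By Lemma \ref{koszul_lem}(1),
\begin{equation*}
\Res \,:=\, {\rm cone}\bigl(\Omega^1_R F\ra F\otimes_RF\bigr) \,=\, F\otimes_RC\otimes_RF
\end{equation*}
is a semi-free bimodule resolution of $F$. In characteristic zero, we have $HH^*(F_p)=HH^*(F^{\otimes p},F_p)^{S_p}$. Hence $HH^*(F_p)$ is computed by
\begin{equation*}
K_p \,:=\, \Hom_{(F^{\otimes p})^e}(\Res^{\otimes p},F_p)^{S_p} \,=\, \Hom_{(R^{\otimes p})^e}(C^{\otimes p},F_p)^{S_p}.
\end{equation*}

We picture a monomial in $F_p$ as $p$ strands, each carrying a word, followed by a permutation. An element $\kappa\in K_p$ assigns a combination of such pictures to each labelling $(v_{y_1},\ldots,v_{y_p})$ of the strands. Close up each picture by joining its $s$-th endpoint to its $s$-th starting point through the letter $y_s^\vee$. This gives one cyclic word for each cycle of the permutation. Summing over all labellings and dividing by $p!$, we obtain an isomorphism
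\begin{equation} \label{K_is_h}
K_p \,\cong\, \frh_p .
\end{equation}
Its inverse cuts a product of cyclic words at the conjugate letters, and sums over all their numberings. It is compatible with the differentials: the terms of $\{\mu,-\}$ that replace a letter give the differential of $F_p$, and those that replace a conjugate letter give the transpose of the differential of $\Res^{\otimes p}$.

For $f\in\frh_q$ with $q\leq p$, the element $z^{p-q}f/(p-q)!$ corresponds under \eqref{K_is_h} to a sum over the $q$-element sets $J$ of strands. The summand for $J$ vanishes unless all the strands outside $J$ are labelled by $R$. In that case, it is $f$ on $J$ and the identity elsewhere. For $f\in\frg_2$, this is the cochain $\tau_p(f)$ of \eqref{tau_intro}.

\section{Quantization of the tautological bundle} \label{quant_sec}

In this section $A$ need not be smooth. Consider the dg algebra
\begin{equation*}
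B \,:=\, \Sym(Z)\otimes F_p .
\end{equation*}
It contains the semisimple subalgebra $R_p=R^{\otimes p}\rtimes S_p$. Let $C^*_{R_p}(B)$ be the complex of Hochschild cochains that are $R_p$-multilinear and vanish whenever an argument lies in $R_p$. Its inclusion into $C^*(B)$ is a quasi-isomorphism that preserves the bracket. Our goal is to construct an $L_\infty$-morphism $\frh[1]\ra C^*_{R_p}(B)[1]$. We first do this for matrices of a fixed size, and then remove the dependence on the size.

Fix $N\geq1$. Let $V=\bigoplus_{i\in I}V_i$ with $V_i=\bC^N$, and let $G=\prod_i{\rm GL}(V_i)$. Replace each letter by a generic matrix between the corresponding summands of $V$. Let $\cO$ be the free graded commutative algebra on the entries of these matrices, and let $\cO_0\subset\cO$ be generated by the entries of the matrices $x$. The formulas \eqref{D_formula} define a $G$-invariant vector field $Q$ on $\cO$ with $[Q,Q]=0$.

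For $a\in{\rm Lie}(G)$, let $\mathcal{L}_a$ be the linear vector field by which $a$ acts. Let $\iota_a$ be the constant vector field that sends $c$ to $a$ and kills $\cO_0$. From \eqref{D_formula}, we have
\begin{equation} \label{cartan}
[\iota_a,Q] \,=\, \pm\mathcal{L}_a .
\end{equation}

Let $\cT$ be the algebra of polyvector fields on $\cO$. Let $\cD$ be the space of polydifferential operators on $\cO$ that are \emph{normalized}, meaning that they vanish whenever an argument is constant. In both cases we take the direct sum over the number of arguments.

\begin{defn}
An element of $\cT$ or $\cD$ is \emph{basic} if it is $G$-invariant and has zero bracket with every $\iota_a$. We denote the subspaces of basic elements by $\cT^{\bas}$ and $\cD^{\bas}$.
\end{defn}

By \eqref{cartan}, these subspaces are stable under $[Q,-]$. Thus $\cT^{\bas}[1]$ is a dg Lie algebra with differential $[Q,-]$, and $\cD^{\bas}[1]$ is a dg Lie subalgebra of the Hochschild complex of the dg algebra $(\cO,Q)$.

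The algebra $\cT$ is obtained from $\cO$ by adjoining the entries of generic matrices $y^\vee$. Taking traces of cyclic words, and extending multiplicatively, gives a map
\begin{equation} \label{trace_map}
\tr \,:\, \frh[1] \,\ra\, \cT^{\bas}[1].
\end{equation}
Its image is basic because the words in \eqref{g_as_words} do not contain $c$. The Schouten bracket of two traces contracts a matrix $y$ in one with the matrix $y^\vee$ in the other, which joins the two traces exactly as in the necklace bracket. Moreover $\tr(\mu)=Q$. Hence \eqref{trace_map} is a map of dg Lie algebras ({\it cf.} \cite{Kon93, Yeu18}).

We now recall the formality theorem, in the form that we need. Items (2) and (3) are statements about the weights of graphs, so they are not affected by the grading on $\cO$.

\begin{thm}[{\cite[Sections 6 and 7]{Kon03}}, \cite{CF07}] \label{formality_thm}
There is an $L_\infty$-morphism $U$ from $\cT[1]$, with zero differential, to $\cD[1]$, with the Hochschild differential of the graded algebra $\cO$, such that:
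\begin{enumerate}
\item If $\gamma_i$ is a $q_i$-vector field, then $U_k(\gamma_1,\ldots,\gamma_k)$ has $\sum_iq_i-2k+2$ arguments. It is a finite sum over graphs, with weights independent of $\cO$. Each edge contracts a vector index of some $\gamma_i$ with a derivative of another $\gamma_j$ or of an argument. The map $U_1$ is the Hochschild-Kostant-Rosenberg map.
\item For $k\geq2$, $U_k$ vanishes if all the $\gamma_i$ are vector fields.
\item For $k\geq2$, $U_k$ vanishes if one of the $\gamma_i$ is a linear vector field.
\end{enumerate}
\end{thm}

\begin{lem} \label{basic_lem}
The formula
\begin{equation} \label{UQ}
U^Q_k(\gamma_1,\ldots,\gamma_k) \,=\, \sum_{j\geq0}\frac1{j!}\,U_{j+k}(\underbrace{Q,\ldots,Q}_{j},\gamma_1,\ldots,\gamma_k)
\end{equation}
defines an $L_\infty$-morphism $U^Q:\cT^{\bas}[1]\ra\cD^{\bas}[1]$.
\end{lem}

\begin{proof}
The $j$-th term has $\sum_iq_i-2k+2-j$ arguments, so the sum is finite. By Theorem \ref{formality_thm}(2), $U$ sends the Maurer-Cartan element $Q$ to $Q$. Hence \eqref{UQ}, which is the twist of $U$ by $Q$, is an $L_\infty$-morphism once $[Q,-]$ is added to both differentials.

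Suppose that the $\gamma_i$ are basic. Contraction of indices is equivariant under linear changes of coordinates, so \eqref{UQ} is $G$-invariant. It also commutes with constant vector fields, so $[\iota_a,-]$ distributes over the entries of $U_{j+k}$ by the Leibniz rule. It kills the $\gamma_i$, and by \eqref{cartan} it replaces a copy of $Q$ by a linear vector field. A term with a copy of $Q$ has $j+k\geq2$, so the result vanishes by Theorem \ref{formality_thm}(3).
\end{proof}

Now let $M=\End(V^{\otimes p})$. For a matrix $b\in\cO\otimes\End(V)$, write $b^{(s)}\in\cO\otimes M$ for $b$ acting on the $s$-th tensor factor. Put
\begin{equation*}
\rho \,:=\, c^{(1)}+\ldots+c^{(p)}, \qquad B_N \,:=\, (\cO_0\otimes M)^G .
\end{equation*}
Thus $B_N$ consists of the $G$-invariant elements of $\cO\otimes M$ that are killed by all the $\iota_a$. The $c^{(s)}$ for different $s$ anticommute, so $Q\rho+\rho^2=0$. On $B_N$, the commutator with $\rho$ cancels the terms $-[c,x]$ in \eqref{D_formula}, by invariance. Hence the twisted differential $Q+[\rho,-]$ restricts to $d$ on $B_N$.

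Extend $\Phi\in\cD$ to a Hochschild cochain on $\cO\otimes M$ by
\begin{equation*}
\Phi(u_1\otimes w_1,\ldots,u_k\otimes w_k) \,=\, \pm\,\Phi(u_1,\ldots,u_k)\otimes w_1\cdots w_k .
\end{equation*}
Then insert $\rho$ in all possible ways:
\begin{equation} \label{rho_twist}
\Phi^\rho(b_1,\ldots,b_k) \,:=\, \sum\pm\,\Phi(\rho,\ldots,\rho,b_1,\rho,\ldots,\rho,b_k,\rho,\ldots,\rho).
\end{equation}
The sum is finite, because $\Phi$ has a bounded number of arguments.

\begin{lem} \label{restrict_lem}
If $\Phi\in\cD^{\bas}$, then $\Phi^\rho$ preserves $B_N$. The resulting map $\cD^{\bas}[1]\ra C^*(B_N)[1]$ is a map of dg Lie algebras. Its image consists of cochains that are $M^G$-multilinear and vanish whenever an argument lies in $M^G$.
\end{lem}

\begin{proof}
Let $b_1,\ldots,b_k\in B_N$. Since $\Phi$, $\rho$ and the $b_i$ are $G$-invariant, so is \eqref{rho_twist}. Now apply $\iota_a$. It commutes with $\Phi$ and kills the $b_i$. Hence the result is a sum of terms in which one $\rho$ is replaced by $\iota_a(\rho)\in1\otimes M$. These terms vanish because $\Phi$ is normalized. This proves the first statement.

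Extension to $\cO\otimes M$ preserves the insertion of one cochain into another, and hence the Gerstenhaber bracket. The operation \eqref{rho_twist} is the exponential of the bracket with the $0$-cochain $\rho$, so it also preserves the Gerstenhaber bracket. It takes the dg algebra structure $(\cO\otimes M,Q)$ to $(\cO\otimes M,Q+[\rho,-])$, of which $(B_N,d)$ is a dg subalgebra. This proves the second statement. The last one holds because $\Phi$ is normalized and $M^G$ commutes with $\rho$.
\end{proof}

Composing \eqref{trace_map} with Lemmas \ref{basic_lem} and \ref{restrict_lem}, we obtain an $L_\infty$-morphism
\begin{equation} \label{Psi_N}
\Psi^N \,:\, \frh[1] \,\ra\, C^*(B_N)[1].
\end{equation}

It remains to pass from $B_N$ to $B$. Define a graded algebra $\widetilde B\supset B$ in the same way as $B$, but allowing the letters $c_i$ as well. A monomial in $\widetilde B$ is a diagram made of $p$ strands and some closed loops, all carrying words, where the words on the loops are nonempty. Substituting generic matrices, and taking traces along the loops, gives a map
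\begin{equation} \label{ev_N}
{\rm ev}_N \,:\, \widetilde B \,\ra\, (\cO\otimes M)^G .
\end{equation}
All letters have negative degree, so a diagram of a given degree has a bounded number of letters. The fundamental theorems of invariant theory (see \cite{Pro76}) say that permutations span the ${\rm GL}_N$-equivariant endomorphisms of $(\bC^N)^{\otimes k}$, and are linearly independent for $N\geq k$. Hence, in each fixed degree and for $N\gg0$, the map \eqref{ev_N} is bijective and identifies $B$ with $B_N$.

By Theorem \ref{formality_thm}(1), for $f_i\in\frh$ and $b_i\in B$, the element
\begin{equation*}
\Psi^N_k(f_1,\ldots,f_k)({\rm ev}_Nb_1,\ldots,{\rm ev}_Nb_l)
\end{equation*}
is a finite sum of contractions of matrix indices, with coefficients independent of $N$. Each contraction can be carried out on diagrams: it deletes a letter and its conjugate, and reconnects the four loose ends. The only dependence on $N$ is that an empty loop contributes a factor $N$. This defines an element
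\begin{equation} \label{Psi_poly}
\Psi_k(f_1,\ldots,f_k)(b_1,\ldots,b_l) \,\in\, \widetilde B\otimes\bC[N].
\end{equation}

\begin{prop} \label{interp_prop}
The elements \eqref{Psi_poly} lie in $B\otimes\bC[N]$. Setting $N=0$, they define an $L_\infty$-morphism $\Psi:\frh[1]\ra C^*_{R_p}(B)[1]$.
\end{prop}

\begin{proof}
We must check that the diagrams containing $c$ cancel, that the cochains lie in $C^*_{R_p}(B)$, and that the $L_\infty$-relations hold. On fixed homogeneous $f_i$ and $b_i$, each of these asserts the vanishing of a polynomial in $N$ with coefficients in a single degree of $\widetilde B$. By Lemma \ref{restrict_lem}, \eqref{Psi_N} and the bijectivity of \eqref{ev_N}, this polynomial vanishes at all large integers. Hence it is zero.
\end{proof}

\section{The linear term} \label{linear_sec}

We now assume that $A$ is smooth. By Proposition \ref{acyclic_prop}, the complex $\Sym^k(Z)$ is acyclic for $k\geq1$. Hence the inclusion $F_p\subset B$ and the projection $\epsilon:B\ra F_p$ that kills $Z$ are quasi-isomorphisms of dg algebras.

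Let $\Barr$ be the normalized bar resolution of $F$ over $R$. There is a surjective quasi-isomorphism $\Barr\ra\Res$ that is the identity on $F\otimes_RF$, sends $[b]$ to the class of $b$ in $\Omega^1_RF$, and kills longer bar words. Since $\Res$ is semi-free relative to $F\otimes_RF$, this map has a section $\lambda$ that is the identity on $F\otimes_RF$. Thus
\begin{equation} \label{section_form}
\lambda(v_x) \,=\, \sum a\,[b_1|\ldots|b_k]\,a' \qquad (k\geq1),
\end{equation}
where the terms with $k=1$ project to $v_x$.

Compose $\lambda^{\otimes p}$ with the shuffle map. This gives an $S_p$-equivariant quasi-isomorphism from $\Res^{\otimes p}$ to the normalized bar resolution of $F^{\otimes p}$. Given a cochain on $B$, restrict its arguments to $F^{\otimes p}$, apply $\epsilon$ to its values, and pull it back along this map. We obtain a quasi-isomorphism
\begin{equation*}
r \,:\, C^*_{R_p}(B) \,\ra\, K_p \,\cong\, \frh_p .
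\end{equation*}

\begin{prop} \label{triangular_prop}
For $f\in\frh_q$ with $1\leq q\leq p$, we have
\begin{equation*}
r\Psi_1(f) \,\equiv\, \pm\frac{z^{p-q}f}{(p-q)!} \qquad \text{modulo } \ z^{p-q+1}\frh_{q-1}.
\end{equation*}
If $f\in\frg_2$, then this congruence is an equality.
\end{prop}

\begin{proof}
The cochain $\Psi_1(f)$ is the sum over $j\geq0$ of $U_{j+1}(Q,\ldots,Q,\tr f)^\rho/j!$. Before the insertion of $\rho$, the $j$-th operator has $q-j$ arguments.

Evaluate $r\Psi_1(f)$ on a labelling $(v_{y_1},\ldots,v_{y_p})$, and expand each $\rho$ as $\sum_sc^{(s)}$. Each of the $q-j$ arguments then sits on a single strand. It is either some $c^{(s)}$, or an entry $b_i^{(s)}$ of the bar word \eqref{section_form} for the $s$-th label. A strand on which no argument sits must be labelled by $R$, and it carries the identity in the result. All strands are treated alike. Hence, by the description at the end of Section \ref{koszul_sec}, the terms whose arguments occupy exactly $l$ strands add up to an element of $z^{p-l}\frh_l$.

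We always have $l\leq q-j$, and the terms with $l<q$ lie in $z^{p-q+1}\frh_{q-1}$. If $l=q$, then $j=0$ and each occupied strand carries exactly one argument. The operator is then the Hochschild-Kostant-Rosenberg operator of $\tr f$, which is a derivation in each argument. Its value therefore depends on \eqref{section_form} only through the projection to $\Omega^1_RF$. So we may take the argument on an occupied strand $s$ to be $y_s^{(s)}$, whether $y_s$ is a letter $x$ or a letter $c_i$.

For a fixed set of occupied strands, the shuffles and the insertions of $\rho$ together run through all $q!$ orderings of these arguments. Matrices on different strands commute in the graded sense. Hence each ordering contributes $1/q!$ times the contraction of $\tr f$ with the matrices $y_s^{(s)}$. This contraction cuts $f$ at its conjugate letters, which is the inverse of \eqref{K_is_h} for these $q$ strands. This proves the congruence.

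Now let $f\in\frg_2$ be a single cyclic word. Any diagram with a closed loop contributes zero, because empty loops are evaluated at $N=0$, diagrams containing $c$ cancel, and the remaining loops are killed by $\epsilon$. It suffices to show that every term with $l<2$ has a closed loop. For $l=0$, the term is a product of traces, so this is clear.

For $l=1$, temporarily close up the occupied strand into a loop. Before contracting, there are $j+2$ loops: one for $f$, one for each copy of $Q$, and one for the strand. There are also $j+2$ contractions, one for each conjugate letter. Each contraction either splits a loop or merges two loops. Hence the final number of loops is even. Exactly one of them contains the arc that we added, so at least one closed loop remains when that arc is removed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
The dg algebra $B$ is quasi-isomorphic to $F_p$, which is Morita equivalent to $\Sym^pA$ by Lemma \ref{koszul_lem}. Quasi-isomorphisms of dg Lie algebras have $L_\infty$-inverses. Hence Theorem \ref{keller_thm} and Proposition \ref{interp_prop} give the $L_\infty$-morphism $\Psi$.

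Consider the chain map
\begin{equation*}
\bC\,\oplus\,\bigoplus_{q=1}^p\frh'_q \,\ra\, K_p\cong\frh_p
\end{equation*}
that sends $1$ to the unit cocycle $z^p/p!$, and is $r\Psi_1$ on the other summands. By Proposition \ref{triangular_prop}, it is triangular with respect to \eqref{hp_decomp}, with bijective diagonal entries. It is therefore an isomorphism of complexes, which proves (1). Statement (2) is the last assertion of Proposition \ref{triangular_prop}.
\end{proof}

\section{Deformations of symmetric powers} \label{deform_sec}

We call a map $A\ra A'$ a \emph{localization} if $A'\otimes^L_AA'\ra A'$ is a quasi-isomorphism. Equivalently, the restriction functor $D(A')\ra D(A)$ is fully faithful. Quotients of $\Perf\,A$ by thick subcategories are of this form.

\begin{proof}[Proof of Theorem \ref{deform_thm}]
After a gauge transformation, we may assume that $\pi$ is normalized. The element $\pi_\hbar$ of \eqref{pi_hbar} is divisible by $\hbar$, so that
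\begin{equation*}
\sum_{k\geq1}\frac1{k!}\,\Psi_k(\pi_\hbar,\ldots,\pi_\hbar) \,=\, \hbar\,\Psi_1(\pi_2)+O(\hbar^2)
\end{equation*}
converges to a Maurer-Cartan element of $C^*(\Sym^pA)[1][[\hbar]]$. By Theorem \ref{main_thm}(2), its first order term represents $\tau_p(\pi_2)$, after changing the sign of $\hbar$ if necessary.

If $A\ra A'$ is a localization, then so is $\Sym^pA\ra\Sym^pA'$, because
\begin{equation*}
\Sym^pA'\otimes^L_{\Sym^pA}\Sym^pA' \,\simeq\, (A'\otimes^L_AA')^{\otimes p}\otimes\bC[S_p].
\end{equation*}
Theorem \ref{keller_thm} then gives a morphism $C^*(\Sym^pA)[1]\ra C^*(\Sym^pA')[1]$, along which we push the deformation forward.

Finally, if $\tau_p(f)$ extends to second order, then its Gerstenhaber square vanishes in cohomology. The map $\Psi_1$ preserves brackets on cohomology, so it kills $\{f,f\}\in H^*(\frg_3)$. For $p\geq3$, it is injective on $H^*(\frg_3)\subset H^*(\frh'_3)$ by Theorem \ref{main_thm}(1).
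\end{proof}

To give examples, recall from \cite{KTV} that for smooth $A$ we have
\begin{equation} \label{serre_formula}
C^{(q)}(A) \,\simeq\, \RHom_{A^e}\bigl(A,\,(A^!)^{\otimes_A(q-1)}\bigr),
\end{equation}
where $A^!$ is the inverse dualizing bimodule and the tensor products are derived. If $\Perf\,A\simeq\Perf\,X$ for a smooth projective variety $X$ of dimension $n$, this reads
\begin{equation} \label{variety_formula}
H^j\bigl(C^{(q)}(A)\bigr) \,=\, \Ext^{\,j-n(q-1)}_{X\times X}\bigl(\cO_\Delta,\,\Delta_*\omega_X^{1-q}\bigr).
\end{equation}
In particular, $H^j(\frg_q)=0$ for $j<n(q-1)$.

\begin{exmp}
Suppose that $X$ has a tilting object or a full exceptional collection, and that $n$ is even. The transposition acts on the determinant of the normal bundle of the diagonal in $X\times X$ by $(-1)^n=1$, so that $H^n(\frg_2)=H^0(X,\omega_X^{-1})$. Every such class extends to an $n$-pre-Calabi-Yau structure, as was observed in \cite{KTV}. Indeed, the obstruction to finding $\pi_q$ lies in $H^{3+(n-2)(q-1)}(\frg_q)$, which vanishes for $q\geq3$.

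By Theorem \ref{deform_thm}, every anticanonical section therefore gives a formal deformation of $\Perf\,[X^p/S_p]$. It also gives one of $\Perf\,[Y^p/S_p]$ for every open subset $Y\subset X$. No smoothness or reducedness of the anticanonical divisor is needed.
\end{exmp}

\begin{exmp}
Let $\mathcal{B}$ be a minimal, strictly unital, cyclic $A_\infty$-category of odd dimension $n-1$ with finitely many objects, all of them spherical. Order the objects, and let $A\subset\mathcal{B}$ be the directed subcategory. The pairing identifies $\mathcal{B}$ with $A\oplus A^*[1-n]$, and a cyclic structure on this space for which $A$ is a subcategory is the same as an $n$-pre-Calabi-Yau structure on $A$ \cite{Sei12, KTV}. After shifting the objects, Theorem \ref{deform_thm} applies. Hence $\mathcal{B}$ determines a deformation of every symmetric power of $A$ and of its localizations. This is the algebraic setting of the directed Fukaya category of a Lefschetz fibration.
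\end{exmp}

We turn to the classification of deformations. For a dg Lie algebra $L$, the functor $\Def(L)$ sends a local Artinian $\bC$-algebra with maximal ideal $\mathfrak m$ to the set of gauge classes of Maurer-Cartan elements in $L\otimes\mathfrak m$. We use the following standard criterion (see \cite{Man22}). An $L_\infty$-morphism $E[1]\ra E'[1]$ induces an isomorphism of deformation functors if the map $H^j(E)\ra H^j(E')$ is surjective for $j=1$, bijective for $j=2$, and injective for $j=3$.

\begin{thm} \label{class_thm}
Let $A$ be directed, and suppose that $H^j(\frg'_q)=0$ whenever $j<q$. Then $\Psi_1:H^j(\frh')\ra HH^j(\Sym^pA)$ is bijective for $1\leq j\leq p$. For $p\geq3$, the morphism $\Psi$ induces an isomorphism
\begin{equation*}
\Def(\frh'[1]) \,\cong\, \Def\bigl(C^*(\Sym^pA)[1]\bigr).
\end{equation*}
\end{thm}

\begin{proof}
By Lemma \ref{split_lem}, $\Psi$ restricts to an $L_\infty$-morphism on $\frh'[1]$. We have $H^*(\frh')=\bigoplus_{k\geq1}\Sym^kH^*(\frg')$, and both degree and weight are additive under products. Hence $H^j(\frh'_q)=0$ for $j<q$. For $j\leq p$, only the weights $q\leq p$ can therefore contribute to $H^j(\frh')$. The first statement now follows from Theorem \ref{main_thm}(1), and the second from the above criterion.
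\end{proof}

\begin{proof}[Proof of Theorem \ref{hilb_thm}]
Rational surfaces have full exceptional collections by \cite{Orl92}. By \cite{BKR01, Hai01}, there are equivalences
\begin{equation*}
\Perf\,\Hilb^pS \,\simeq\, \Perf\,[S^p/S_p] \,\simeq\, \Perf\,\Sym^pA .
\end{equation*}
The cohomology of $\frg_1$ lies in degrees $j\geq0$, with $H^0(\frg_1)=\bC z$. Hence that of $\frg'_1$ lies in degrees $j\geq1$. For $q\geq2$, the cohomology of $\frg'_q=\frg_q$ lies in degrees $j\geq2(q-1)\geq q$, by \eqref{variety_formula}. Thus Theorem \ref{class_thm} applies, which proves (1).

For (2), we have $H^1(S,\cO_S)=0$, since the Hochschild homology of $A$ is concentrated in degree $0$. Hence $HH^1(S)=H^0(S,T_S)=0$, and all of $H^*(\frg')$ lies in degrees $j\geq2$. Products of two or more classes then have degree $j\geq4$, and so do the classes in $H^*(\frg_q)$ for $q\geq3$. It follows that
\begin{equation*}
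H^j(\frh') \,=\, H^j(\frg') \,=\, H^j(\frg'_1)\oplus H^j(\frg_2) \qquad \text{for } j\leq3 .
\end{equation*}
By Theorem \ref{main_thm}(1), for $p\geq2$ the restriction of $\Psi$ to $\frg'[1]$ is bijective on $H^j$ for $j=1,2,3$. The same holds for the inclusion $\frg'\subset\frg$. Both therefore induce isomorphisms of deformation functors.

A Maurer-Cartan element of $\frg[1]\otimes\mathfrak m$ consists of a deformation $\pi_1$ of $A$, together with a $2$-pre-Calabi-Yau structure $\pi_2+\pi_3+\ldots$ on that deformation, with coefficients in $\mathfrak m$. This gives the last assertion.
\end{proof}

\begin{exmp}
The tangent space in Theorem \ref{hilb_thm}(1) is
\begin{equation*}
H^2(\frh') \,=\, HH^2(S)\,\oplus\,H^0(S,\omega_S^{-1})\,\oplus\,{\textstyle\bigwedge^2}HH^1(S),
\end{equation*}
in agreement with \cite{BFK}. For $S=\bP^2$, the three summands have dimensions $10$, $10$ and $28$. The products of two or more cyclic words form a dg Lie ideal of $\frh'[1]$, with quotient $\frg'[1]$. Hence $\Def(\frg[1])$ is a retract of $\Def(\Perf\,\Hilb^pS)$ for $p\geq3$, even when $S$ has vector fields. In other words, every deformation of the Hilbert scheme has an underlying pre-Calabi-Yau deformation of the surface, and all of the latter occur.
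\end{exmp}

\begin{exmp}
Theorem \ref{class_thm} also applies to noncommutative varieties. Let $A$ be a connected directed algebra in degree $0$ that is $n$-representation infinite \cite{HIO14}, for some $n\geq2$. This means that all the tensor powers of $A^![n]$ are concentrated in degree $0$. By \eqref{serre_formula}, we have $H^j(\frg_q)=0$ for $j<n(q-1)$, and the center of $A$ is $\bC$. Hence the hypothesis of Theorem \ref{class_thm} holds. The Beilinson algebras of noncommutative projective planes are of this kind.
\end{exmp}

\begin{rem} \label{scope_rem}
Our argument uses the vanishing of the reduced cyclic homology of $A$ in an essential way. Without it, Proposition \ref{interp_prop} still deforms the algebra $\Sym(Z)\otimes F_p$. However, the deformed operations can both create and absorb closed loops, so $F_p$ need not survive as either a subalgebra or a quotient. In particular, the method says nothing about surfaces with $H^1(\cO)\neq0$ or $H^2(\cO)\neq0$. We do not know whether Theorem \ref{main_thm} holds for all smooth and proper dg categories. It seems possible that the degeneration of the Hodge-to-de Rham spectral sequence could take the place of Proposition \ref{acyclic_prop}.
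\end{rem}

\end{document}
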